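# Exact sub-state populations for Majorana output coupling in a TOP trap

Claude

*Autonomous unpublished manuscript*

The populations produced by Majorana spin flips are calculated for three ways of moving the zero of a quadrupole field through a cloud of arbitrary spin $F$. A sudden jump to the centre of the cloud gives equal populations only for one trap aspect ratio when $F\ge1$. A zero which repeats a simple closed orbit, such as the 'circle of death', transfers the same number of atoms after any number of turns as after the first. This holds to leading order in the adiabatic limit, uniformly in time, and the transfer is proportional to $1/|\Delta m_F|$. Displacing successive passages removes the saturation and gives equal populations for any cloud shape. Here we derive these results, together with a closed form for the approach to equality.

## 1. Introduction

Radio frequency (RF) output coupling turned the trapped Bose condensate into a source of coherent atomic pulses [1]. Martin *et al.* [2] showed that the field zero of a time-averaged orbiting potential (TOP) trap [3] can do the same job. On removing the bias field they saw a $^{87}$Rb condensate divide into five apparently equal components, which they explained by averaging over trajectories through a non-adiabatic region. Quantitative treatments have since relied on Majorana's solution for a single passage [4,5]. It has been tested with condensates [6], and its integral over impact parameters gives the spin flip cross sections for $F=1$ [7]. Repeated passages are well understood for an individual two-level system [8]. For a zero circulating through a continuum of such systems, as in a driven Weyl semimetal, the excitation has been estimated by assuming relaxation between passages [9]. Chosen $F=2$ populations can also be prepared by a different mechanism, using numerically optimised RF pulses [10].

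In this paper we calculate the output of the whole cloud for any spin and any number of passages. The principal result concerns a zero on a closed orbit. Each atom near the orbit undergoes strong Stückelberg oscillations, yet the total in every sub-state stops changing after one turn. For atoms starting in $|2,2\rangle$ the other four states are filled in the ratio $12:6:4:3$. To our knowledge this invariance is new.

In addition we establish conditions under which the equal populations proposed in [2] are obtained. We find the exact condition for a sudden jump, and give two scanning schemes which need no matching to the shape of the cloud. The work is entirely analytical.

## 2. Modelling the Spin Flips

We take a linear Zeeman interaction $\hbar\gamma\,\mathbf B\cdot\mathbf F$, with $\gamma=g_F\mu_B/\hbar>0$, in the field

$$\mathbf B=B'_q\,(x,y,-2z)-B_0\,\mathbf c .$$

Positions are measured by $\mathbf r=B'_q(x,y,-2z)/B_0$ and time in units of $1/\omega$, so the zero is at $\mathbf c(t)$. For a TOP trap $B_0=B_{TOP}$, $\omega$ is the angular frequency of rotation, and $\mathbf c=(\cos t,\sin t,0)$. Sub-states $m$ refer to the local field. We write $f_m$ for their fractional populations and $\rho(\mathbf r)$ for the normalised density.

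Atoms are treated as stationary during the coupling, as in the TOP trap estimate of [2]. The resulting error is bounded at the end of this section. A spin ½ at $\mathbf r$ obeys

$$i\varepsilon\,\dot\psi=(\mathbf r-\mathbf c(t))\cdot\boldsymbol\sigma\,\psi,\qquad \varepsilon=\frac{2\omega}{\gamma B_0}. \tag{1}$$

If its flip probability is $p=\sin^2(\theta/2)$, then a spin $F$ goes from $m$ to $m'$ with probability $w_{m'm}(p)=|d^F_{m'm}(\theta)|^2$, where $d^F$ is the Wigner rotation matrix [4].

We need two standard properties of these matrices [11]. First, $\int_0^1w_{m'm}\,dp=1/(2F+1)$, so a uniform distribution of $p$ gives equal populations. Second, $w(p)$ has eigenvalues $P_l(1-2p)$, $l=0,\dots,2F$, where $P_l$ is a Legendre polynomial. Its orthogonal eigenvectors are the diagonals of the rank $l$ spherical tensors, and do not depend on $p$. For an initial state $|2,2\rangle$ this gives

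$$\begin{aligned}(f_2,\dots,f_{-2})={}&\tfrac15(1,1,1,1,1)+\tfrac{\lambda_1}{5}(2,1,0,-1,-2)+\tfrac{\lambda_2}{7}(2,-1,-2,-1,2)\\&+\tfrac{\lambda_3}{10}(1,-2,0,2,-1)+\tfrac{\lambda_4}{70}(1,-4,6,-4,1),\end{aligned} \tag{2}$$

where $\lambda_l$ is the cloud average of $P_l(1-2p)$.

When the zero passes an atom in a straight line at distance $d$, the flip probability is [4]

$$p=e^{-\pi d^2/A},\qquad A=\varepsilon|\dot{\mathbf c}|. \tag{3}$$

The element of transverse area is therefore $A\,dp/p$. A sharp-edged non-adiabatic sphere of radius $R$ would instead give $p=1-d^2/R^2$, which is uniformly distributed and reproduces the conclusion of [2]. With the true law (3) the cross sections are

$$A\int_0^1 w_{m'm}(p)\,\frac{dp}{p}=\frac{A}{|m-m'|},\qquad m'\ne m. \tag{4}$$

This is a classical Jacobi polynomial integral. To check it, write $w_{m'm}=p^\alpha(1-p)^\beta J^2$ with $\alpha=|m-m'|$ and $\beta=|m+m'|$. Here $J$ has degree $j=F-(\alpha+\beta)/2$ and is orthogonal to lower degrees with weight $p^\alpha(1-p)^\beta$ [11]. The derivative of $(1-p)w_{m'm}$ integrates to zero, and $(1-p)J'$ equals $-jJ$ plus lower degrees. Hence

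$$\alpha\int_0^1 w_{m'm}\frac{dp}{p}=(\alpha+\beta+1+2j)\int_0^1 w_{m'm}\,dp=1 .$$

For $F=1$, averaging (4) over directions recovers the cross sections in [7].

Now allow the atoms to move, with any spin-independent potentials and interactions. Let $m_a$ be the atomic mass, $\tau$ the coupling time in seconds, and $v$ the largest r.m.s. atomic speed during that time. Each $f_m$ differs from its value for stationary atoms by at most

$$\sqrt6\,F\left(\gamma B'_q v\tau^2+4m_av^2\tau/\hbar\right). \tag{5}$$

To see this, work in laboratory units and evolve the final projector onto $m$ backwards for a stationary atom, obtaining $\Pi(\mathbf x,t)$. In the full many-body evolution only the kinetic energy changes $\langle\Pi\rangle$, and it does so at a rate of at most $v\|(\nabla\Pi)\Psi\|$. Differentiating the propagator and the final field direction gives

$$\|\partial_i\Pi\|\le2F\,|\partial_i\mathbf B|\left[\gamma(\tau-t)+1/|\mathbf B(\mathbf x,\tau)|\right].$$

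We have $\sum_i|\partial_i\mathbf B|^2=6B_q'^2$, and Hardy's inequality gives $\|\Psi/|\mathbf B|\|\le2m_av/\hbar B'_q$. Integration over $t$ yields (5), for any number of atoms.

## 3. Populating the Sub-states

### 3.1 Centred Zero Output Coupling

The first scheme is the idealised form of the experiment in [2]. The spins start in $m=F$ along a strong bias field in the $x$ direction, and the zero jumps instantly to the centre of the cloud. Such jumps are also used to imprint spin textures [12]. We let the density be any function of $x^2+y^2+\zeta^2z^2$, where $\zeta$ is the ratio of axial to radial trap frequencies. This includes Thomas-Fermi condensates and thermal clouds.

*For every $F\ge1$, the populations are equal if and only if $\zeta=2$.*

The flip probability is $p=(1-e_x)/2$, with $\mathbf e=\mathbf r/|\mathbf r|$. Integrating the density along rays shows that the azimuth of $\mathbf e$ is uniform, and that $u=|e_z|$ has probability density

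$$\frac\zeta2\left[1+\left(\frac{\zeta^2}4-1\right)u^2\right]^{-3/2},\qquad 0\le u\le1 .$$

For $\zeta=2$ the direction is isotropic, so $p$ is uniform. Otherwise this density is strictly monotonic, so $\langle e_x^2\rangle\ne1/3$ and $\lambda_2\ne0$. The initial state has a non-zero rank 2 component, and the populations are therefore unequal.

For a standard TOP trap $\zeta=\sqrt8$. With $q=\sqrt2\ln(1+\sqrt2)$ we find $\langle1+u^2\rangle=q$ and $\langle(1+u^2)^2\rangle=1+q/2$. It follows that $\lambda_1=\lambda_3=0$, $\lambda_2=1-3q/4$ and $\lambda_4=(618-495q)/128$. Equation (2) then gives

$$f_{\pm2}=0.219,\qquad f_{\pm1}=0.190,\qquad f_0=0.182 .$$

These values are within 10% of one fifth, which offers an explanation of the near equality seen in [2]. Gravitational sag and the finite switching time are not included.

### 3.2 Orbiting Zero Output Coupling

In the second scheme the zero repeats a closed orbit. Let $\mathbf c(t)$ be any smooth $2\pi$-periodic curve with $\dot{\mathbf c}\ne0$ and no self-intersections. Let $\rho$ be continuous with bounded support, and let the atoms be in sub-state $m$ at $t=0$.

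*For every $F$ and every $m'\ne m$, as $\varepsilon\to0$,*

$$f_{m'}(t)=\frac{\varepsilon}{|m-m'|}\int_0^{2\pi}\rho(\mathbf c(s))\,|\dot{\mathbf c}(s)|^2\,ds+o(\varepsilon), \tag{6}$$

*uniformly for all $t\ge2\pi$.*

The right hand side is what (4) gives for a single turn. The uniformity covers arbitrarily long times, at which narrow multiphoton resonances far from the orbit have also saturated.

We write $g=w_{m'm}$, which is a polynomial with $g(0)=0$. The derivation has four steps.

**i. An invariant measure.** Let $M\in SU(2)$ be the propagator of (1) for one turn, in the eigenbasis of the initial field. Call its upper diagonal element $a$, and put

$$a=\cos\chi-iu\sin\chi,\qquad 0\le\chi\le\pi,\quad |u|\le1 .$$

Then $M$ is a rotation by $2\chi$ about an axis with direction cosine $u$. After $n$ turns the flip probability is

$$p_n(a)=(1-u^2)\sin^2n\chi=(1-|a|^2)\frac{\sin^2n\chi}{\sin^2\chi}. \tag{7}$$

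Now write $a=\sqrt{1-p}\,e^{i\phi}$. The area element in the $a$ plane is $\tfrac12dp\,d\phi=\sin^2\!\chi\,d\chi\,du$, and $p=(1-u^2)\sin^2\chi$. Therefore

$$\frac{dp}{p}\,\frac{d\phi}{2\pi}=\frac{d\chi}{\pi}\,\frac{du}{1-u^2}.$$

This measure is uniform in $\chi$, and $\sin^2n\chi$ has the same distribution on $[0,\pi]$ for all $n\ge1$. Using (4),

$$\int_0^1\frac{dp}{p}\int_0^{2\pi}\frac{d\phi}{2\pi}\;g(p_n)=\frac1{|m-m'|}\qquad\text{for every }n\ge1. \tag{8}$$

It remains to show that the cloud samples this measure, with an error that does not grow with $n$.

**ii. Adiabatic following.** For a given atom put $k(t)=|\mathbf r-\mathbf c(t)|$ and $\mathbf e=(\mathbf r-\mathbf c)/k$. Let $k$ take its minimum $d$ at $t=t_r$. Since the orbit is regular and simple, $k$ is comparable to $d+|t-t_r|$, with times taken modulo $2\pi$. Define

$$\Phi(\mathbf r)=\int_0^{2\pi}k\,dt,\qquad\nabla\Phi=\int_0^{2\pi}\mathbf e\,dt .$$

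The gradient is continuous. The Hessian $\int(1-\mathbf e\mathbf e^T)\,dt/k$ is $O(1+|\ln d|)$, and is uniformly positive on bounded sets because the orbit does not lie in a line. Hence $\Phi$ has a single minimum $\mathbf r_*$, and $|\nabla\Phi|\ge|\mathbf r-\mathbf r_*|/C$. Here and below, $C$ denotes constants depending only on the orbit, $\rho$ and $F$.

We use adiabatic iteration [13]. Taylor expansion about $t_r$ gives $|\dot{\mathbf e}|\le C(1+d/k^2)$. The path of $\mathbf e$ thus has bounded length, and avoids some spherical cap of fixed size. Outside that cap we diagonalise $\mathbf e\cdot\boldsymbol\sigma$ by a smooth $V_0(\mathbf e)\in SU(2)$. Each derivative with respect to $t$ or $\mathbf r$ then costs at most a factor $C/k$.

In this frame the Hamiltonian is $k\sigma_3/\varepsilon+O(1/k)$. Wherever $\varepsilon/k^2$ is small we diagonalise twice more, using $V_1=1+O(\varepsilon/k^2)$ and $V_2=1+O(\varepsilon^2/k^4)$. In the periodic frame $V=V_0V_1V_2$ the Hamiltonian is

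$$(k/\varepsilon+h)\,\sigma_3+O(\varepsilon^2/k^5),\qquad h=O(1/k),\quad\nabla h=O(1/k^2). \tag{9}$$

**iii. Atoms far from the orbit.** Fix a large number $L$ and consider $d\ge L\sqrt\varepsilon$. Put $\delta=\varepsilon^2/d^4$. By (9), the propagator in the frame $V$ is diagonal up to $O(\delta)$ over any part of a turn. Over a whole turn it is $e^{-i\Theta\sigma_3}+O(\delta)$, where

$$\Theta=\Phi/\varepsilon+\int_0^{2\pi} h\,dt,\qquad\varepsilon\nabla\Theta=\nabla\Phi+O(\sqrt\varepsilon).$$

In any basis, (7) implies $p_n\le p_1/[p_1+(\operatorname{Im}a)^2]$. We apply this in the frame $V$ and return to the local field at both ends. At every time the flip probability then satisfies

$$p\le C\left[\frac{\delta^2}{\delta^2+\sin^2\Theta}+\frac{\varepsilon^2}{k(0)^4}+\frac{\varepsilon^2}{k(t)^4}\right]. \tag{10}$$

The last two terms integrate to $O(\varepsilon^{3/2})$. For the first, we discard the region $|\mathbf r-\mathbf r_*|<\varepsilon^{2/5}$, whose volume is $o(\varepsilon)$. About each remaining point we take a ball of radius $\varepsilon/|\nabla\Phi|\le C\varepsilon^{3/5}$.

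On such a ball $d$ is nearly constant. Also $\varepsilon\nabla\Theta$ varies by $O(\sqrt\varepsilon)$, which is small compared with its magnitude of at least $\varepsilon^{2/5}/C$. So $\Theta$ advances steadily across the ball, by about one radian per radius, and the first term of (10) has mean $O(\delta)$.

By Besicovitch's covering theorem we can choose these balls with bounded overlap. The volume within distance $d$ of the orbit is $O(d^2)$. At any time, the distant atoms therefore contribute at most

$$C\int_{d\ge L\sqrt\varepsilon/2}\frac{\varepsilon^2}{d^4}\,d^3r+o(\varepsilon)\le\frac{C\varepsilon}{L^2}+o(\varepsilon). \tag{11}$$

**iv. Atoms near the orbit.** From the tube $d<L\sqrt\varepsilon$ we discard points with $d<\sqrt\varepsilon/L$, and points within $L^{-4}$ of $\mathbf c(0)$, $\mathbf c(t)$ or $\mathbf r_*$. These occupy a volume $O(\varepsilon/L^2)$. The following estimates are uniform on the remainder as $\varepsilon\to0$ at fixed $L$.

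In a time window of half-width $K\sqrt\varepsilon$ about $t_r$, equation (1), rescaled by $\sqrt\varepsilon$, converges to a straight passage. Over the rest of the turn the transition amplitude is $O(K^{-2})$ by step ii. Letting $\varepsilon\to0$ and then $K\to\infty$ gives

$$1-|a|^2=p+o(1),\qquad p=\exp\!\left(-\pi d^2/\varepsilon|\dot{\mathbf c}(t_r)|\right). \tag{12}$$

In particular, $|a|$ stays away from 0 and 1.

Suppose the atom has been passed $n\ge1$ times by time $t$. Its propagator is $M^n$, followed by forward or backward evolution over part of a turn containing no passage. Its flip probability is therefore $p_n(a)+o(1)$, uniformly in $n$.

To find how the phase of $a$ varies, we differentiate the propagator $U$ of (1):

$$\varepsilon\nabla M=-i\int_0^{2\pi}U(2\pi,s)\,\boldsymbol\sigma\,U(s,0)\,ds+O(\varepsilon).$$

The last term comes from the change of basis with $\mathbf r$. Away from $s=t_r$ the evolution is adiabatic, and the diagonal part of $\boldsymbol\sigma$ in the local basis is $\mathbf e\,\sigma_3$. The off-diagonal part carries factors $\exp(\pm2i\int k\,ds/\varepsilon)$, and integrates to $o(1)$ by parts. A short interval about $t_r$ contributes only in proportion to its length. Thus

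$$\varepsilon\nabla M=-iM\sigma_3\int_0^{t_r}\mathbf e\,ds-i\sigma_3M\int_{t_r}^{2\pi}\mathbf e\,ds+o(1).$$

The upper diagonal element reads $\varepsilon\nabla a=-ia\nabla\Phi+o(1)$. Along the short segment $\mathbf r+\varepsilon\xi\,\nabla\Phi/|\nabla\Phi|^2$, with $0\le\xi\le2\pi$, we therefore have

$$a(\xi)=a(0)\,e^{-i\xi}+o(1), \tag{13}$$

and the derivative of the error is also $o(1)$.

This control of the derivative provides the uniformity in $n$. Omit arbitrarily short intervals around the two turning points of $\operatorname{Re}[a(0)e^{-i\xi}]$. On the remaining intervals we can use $\chi=\arccos\operatorname{Re}a$ as the integration variable:

$$\int g(p_n)\,d\xi=\int g\!\left((1-|a|^2)\frac{\sin^2n\chi}{\sin^2\chi}\right)\left|\frac{d\xi}{d\chi}\right|d\chi .$$

By (12) and (13), the limits of integration, the Jacobian and $|a|$ differ by $o(1)$ from their values on the exact circle $|a|^2=1-p$. The number $n$ enters only through $\sin^2n\chi\le1$, and $\sin\chi$ is bounded below. The mean of $g(p_n)$ along the segment thus equals the $\phi$ average in (8) up to $o(1)$, uniformly in $n$.

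Finally, we divide the tube into cubes of side $\varepsilon^{3/4}$. On each cube $\rho$, $p$ and $\nabla\Phi$ are constant up to $o(1)$, and all but a vanishing fraction of it can be filled with these segments. To leading order the volume element is

$$d^3r=\varepsilon|\dot{\mathbf c}(t_r)|^2\,dt_r\,dp/p .$$

We may extend the $p$ integral to the whole of $(0,1)$. Near $p=1$ this adds $O(L^{-2})$. Near $p=0$ it adds an amount exponentially small in $L^2$, because

$$\int_0^{2\pi} p_n\,\frac{d\phi}{2\pi}\le\int_0^{2\pi}\frac{p}{p+(1-p)\sin^2\phi}\,\frac{d\phi}{2\pi}=\sqrt p .$$

Applying (8) at each $t_r$ and adding (11) gives (6), with an error $O(\varepsilon/L^2)+o(\varepsilon)$ independent of $t$. Since $L$ is arbitrary, the derivation is complete.

For the circle of death, of radius $R_0=B_{TOP}/B'_q$, equation (6) gives the number of transferred atoms as

$$N_{m'}\simeq2\pi R_0\,\bar n\;\frac{r_{TOP}^2}{g_F|m-m'|},\qquad r_{TOP}^2=\frac{\hbar\omega B_{TOP}}{\mu_BB_q'^2}. \tag{14}$$

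Here $\bar n$ is the mean number density on the circle, and $r_{TOP}$ is the length introduced as an order of magnitude estimate in [2].

The invariance relies on the atoms remaining stationary between turns. At the 200 G cm$^{-1}$ and 7 kHz used in [2], Stern-Gerlach acceleration makes the bound (5) large within one turn. That contribution scales as $B_q'^2/\omega^3$, so a test would need a weaker gradient or faster rotation.

Equation (7) also gives an exact restriction on any periodic waveform acting on stationary atoms, for any $\varepsilon$. An atom starting in $m=F$ remains there after $n$ periods with probability $(1-p_n)^{2F}\ge\cos^{4F}n\chi$. All Fourier coefficients of $\cos^{4F}$ are non-negative, so the long-run average over $n$ is at least $2^{-4F}\binom{4F}{2F}$. For $F=2$ this is $35/128$, which exceeds $1/5$. A periodic coupler therefore cannot settle at equal populations.

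### 3.3 Scanned Zero Output Coupling

In the third scheme the zero is swept along lines parallel to $x$, with a new transverse offset each time. We model each sweep as a complete passage (3), during which the atoms do not move.

Consider first a small spin flip area $A$. Choose the offsets independently and uniformly in a region of area $S$, and put $\kappa=A/S$. Between sweeps we allow *any* many-body evolution that conserves the $f_m$, including motion and interactions. We require only that the normalised column density stays below some value $\nu$, and that the cloud stays at least a distance $D$ inside the scanned region.

Let $H_l=1+\frac12+\dots+\frac1l$, and take $\kappa\le1/(2H_{2F})$. *After $n$ sweeps, the rank $l$ component of the populations has been multiplied by*

$$\lambda_l=(1-2H_l\kappa)^n. \tag{15}$$

*The r.m.s. departure of the populations from this law, over choices of offsets, is at most*

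$$C_F\left(\sqrt{\nu A}+e^{-\pi D^2/2A}\right), \tag{16}$$

*where $C_F$ depends only on $F$.* The bound is independent of $n$, of the atom number and of the initial state. For $\nu A\ll1$ the law therefore describes a typical single sequence of offsets.

To derive it, let $R$ be the spin rotation caused by one sweep and $\Pi_m$ the projector onto $m$. The sweep changes $f_m$ by the expectation of $\Delta_m=R^\dagger\Pi_mR-\Pi_m$. This operator has norm at most $2F\theta\le2\pi F\sqrt p$.

Moving the line around an atom at fixed distance conjugates $\Delta_m$ by a rotation about the quantisation axis. Integration over all offsets $\mathbf b$ therefore removes its off-diagonal elements. By (4),

$$\int\Delta_m\,d^2b=A\sum_{m'\ne m}\frac{\Pi_{m'}-\Pi_m}{|m-m'|}\equiv A\sum_{m'}\mathcal L_{mm'}\Pi_{m'} .$$

This operator identity does not involve the position of the atom, which is why motion and correlations drop out.

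The matrix $\mathcal L=\int_0^1(w-1)\,dp/p$ is the two-site generator of the harmonic process of statistical mechanics [14]. Its eigenvalues are $-2H_l$. This follows from $(1-x)(P_l'+P_{l-1}')=l(P_{l-1}-P_l)$, which gives $\int_{-1}^1(P_{l-1}-P_l)\,dx/(1-x)=2/l$.

The population vector thus obeys

$$\mathbf f^{(j)}=(1+\kappa\mathcal L)\,\mathbf f^{(j-1)}+\boldsymbol\eta_j+\boldsymbol\xi_j .$$

Here $\boldsymbol\eta_j$ accounts for offsets outside the scanned region, and $\boldsymbol\xi_j$ has zero mean given the earlier offsets. The integral of $\sqrt p$ over $d>D$ is $2Ae^{-\pi D^2/2A}$, so each component of $\boldsymbol\eta_j$ is at most $4\pi F\kappa\,e^{-\pi D^2/2A}$ in magnitude. Similarly $|\langle\Delta_m\rangle|$ is at most $4\pi F\nu A$, and its mean is at most $4\pi F\kappa$. Each component of $\boldsymbol\xi_j$ therefore has variance at most $(4\pi F)^2\nu A\kappa$.

Both error vectors have components summing to zero. On such vectors $1+\kappa\mathcal L$ has norm $1-2\kappa$. The $\boldsymbol\xi_j$ are uncorrelated, so their variances add, and summing the geometric series gives (16).

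For $F=2$ and small $\kappa$, the four terms in (2) decay with exposure $n\kappa$ at rates $2$, $3$, $11/3$ and $25/6$. At $n\kappa=3$ the law (15) puts every population within about $10^{-3}$ of one fifth. Since one sweep changes $f_m$ by at most $4\pi F\nu A$, no choice of offsets can equalise a polarised cloud in fewer than of order $1/\nu A$ sweeps. The random scan attains this order, at fixed accuracy, when $S$ is comparable to $1/\nu$.

In the opposite regime $\sqrt A$ is much larger than the cloud, and no randomness is needed. *Starting from any sub-state, $\lfloor F\rfloor+1$ sweeps give equal populations for any stationary cloud, in the limit of large $A$ and long delays.*

Here the offset of sweep $j$ sets a common flip probability $p_j$ for all atoms. During the following delay $\tau_j$, with the bias along $\pm x$, a spin precesses by an angle whose $x$ dependence is $\pm\gamma B'_qx\tau_j$. The final populations are trigonometric polynomials of degree at most $2F$ in each such angle.

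Choose $\tau_j=(2F+1)^{j-1}\tau_1$. Every non-constant term then has a wavenumber of at least $\gamma B'_q\tau_1$. Its cloud average vanishes as $\gamma B'_q\tau_1\to\infty$, by the Riemann-Lebesgue lemma. The constant term is the product of the matrices $w(p_j)$, so

$$\lambda_l=\prod_jP_l(1-2p_j).$$

One sweep with $p=\tfrac12$ removes all odd ranks, and one more removes each even rank. For $F=2$ we may take $p=0.5,\ 0.211,\ 0.330$. Two such sweeps cannot suffice, because no two of $P_1$, $P_2$ and $P_4$ share a zero. The use of Legendre zeros, and of gradient dephasing, is borrowed from nuclear magnetic resonance (for example [15]).

## 4. Conclusions

We have calculated the sub-state populations produced by a moving quadrupole zero for arbitrary spin. Equal populations are not a generic result of Majorana spin flips. A sudden jump gives them only at a trap frequency ratio of 2, although a standard TOP trap comes within 10%.

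We have shown that a zero on any simple closed orbit transfers atoms in proportion to $1/|\Delta m_F|$, and that to leading order its output is fixed after the first turn. The reason is that the distribution of spin rotations around the orbit is unchanged when each rotation is raised to a power.

Displaced sweeps give equal populations whatever the shape of the cloud. Three suffice for $F=2$ when the spin flip region is large, and a random scan works when it is small. The resulting components carry spatial structure, so they are not identical copies of the parent condensate. Atomic motion between the turns of a closed orbit has been bounded but not solved, and spin-changing collisions have been neglected.
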